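# Compactness for the higher-order Q-curvature equation from one bubble and convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the compactness theorem of Mazumdar and Premoselli for GJMS operators of arbitrary order. We compare a blowing-up solution with a single bubble placed at its maximum. The rest of the solution enters through a remainder that is nonnegative by convexity, and this sign replaces the analysis of isolated simple blow-up points. We obtain the sign of the Weyl term from a Ricci-flat model, where it is the integral of a positive function.

## 1. Introduction

Let $(M,g)$ be a closed Riemannian manifold of dimension $n>2k$, $k\ge1$. Let $W$ be its Weyl tensor and $P_g$ its GJMS operator of order $2k$. Put
$$s=n-2k,\qquad q_*=\frac{n+2k}{n-2k}.$$
Laplacians are nonnegative, and $\Gamma(x)=b|x|^{-s}$ is the fundamental solution of the Euclidean operator $\Delta_0^k$. We assume throughout that

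**(H)** $\ker P_g=0$ and the Green function $G_g$ of $P_g$ is positive.

Fix a smooth family of conformal normal metrics $g_\xi=\Lambda_\xi^{4/s}g$, $\xi\in M$, as in (F2) below. In case (a) of the theorem, $g_\xi$ is taken flat near $\xi$, as in [MP]. In $g_\xi$-normal coordinates at $\xi$, write $r=|x|$, and let $\bar f$ be the mean of $f$ over the Euclidean sphere of radius $r$.

The *mass* $A_\xi$ is the constant term in the expansion of $G_{g_\xi}(\xi,\cdot)$ at $\xi$. It is what remains after subtracting $br^{-s}$, terms of spherical mean zero, and terms tending to zero. Thus positive mass at $\xi$ means
$$A_\xi=\lim_{r\to0}\big(\overline{G_{g_\xi}(\xi,\cdot)}-br^{-s}\big)>0.\tag{1}$$

**Theorem** (Mazumdar–Premoselli [MP, Theorem 1.1]). *Assume (H) and one of the following:*

- *(a) $g$ is locally conformally flat and the mass is positive everywhere;*
- *(b) $2k+1\le n\le 2k+3$ and the mass is positive everywhere;*
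- *(c) $2k+4\le n\le2k+5$ and the mass is positive wherever $W=0$;*
- *(d) $n\ge2k+4$ and $W$ vanishes nowhere.*

*Let $2<p_0<2n/(n-2k)$. There is $C=C(n,k,g,p_0)$ such that every positive solution $u\in C^{2k}(M)$ of*
$$P_gu=u^{p-1},\qquad p_0\le p\le \frac{2n}{n-2k},$$
*satisfies $\|u\|_{C^{2k}}+\|1/u\|_{C^{2k}}\le C$.*

The exponent is printed as $p$ in the statement in [MP]. This is a misprint for $p-1$, the exponent used throughout the proof there. We write $q=p-1$.

### Previous work

For $k=1$, compactness was established by Schoen, Li–Zhu, Druet, Marques [Ma], Li–Zhang, and finally Khuri–Marques–Schoen for $n\le24$; see [KMS] for the history. For $k=2,3$, see Li–Xiong [LX] and Gong–Kim–Wei [GKW1].

The proof in [MP] follows the same scheme as these works. It selects a family of concentration points and proves Harnack inequalities and sharp pointwise estimates near each. It then uses a Pohozaev identity to control the Weyl tensor, to separate the points, and to contradict positivity of the mass. Its geometric input comes from Juhl's formulae and from the energy expansion of Mazumdar–Vétois [MV], in which the final sign is determined with computer algebra.

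Gong–Kim–Wei [GKW2] have since found the sharp dimension range for the critical equation under a positive mass hypothesis. It contains $n\le2k+16$ for every $k$. Their proof starts from the local estimates of [MP], proves that blow-up points are isolated simple, and uses a computer verification of matrix positivity. We do not recover that larger range.

### What is new

The theorem is not new. Its proof has two new ingredients.

1. **One bubble suffices (Section 4).** Write $u=B+w$, where $B$ is a bubble at the maximum of $u$. The remainder $u^q-B^q-qB^{q-1}w$ is nonnegative on all of $M$, however large $w$ is. We test the equation against a function that is positive outside the core of $B$. The remainder then contributes a weighted $L^1$ norm with a favourable sign, and the same norm controls $w$. We need no Harnack inequality, no decay estimate for $u$, no separation of concentration points, and no Pohozaev boundary terms.

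2. **The Weyl coefficient is visibly positive (Section 5).** It is universal, so it can be computed from a Ricci-flat metric, for which $P_g=\Delta_g^k$. A telescoping sum then gives its sign. This replaces both Juhl's formulae and the computation in [MV].

No result of [MP], [MV] or [GKW2] is used. Apart from standard elliptic estimates and invariant theory, the inputs are the classical facts in Section 2.

Several ideas are borrowed. Testing against the scale derivative of a projected bubble goes back to Bahri [Ba] and Rey [Re]. The observation that only the scale derivative of the bubble energy is needed is central in [MP]. The integral formulation is used in [LX]. The contradiction argument in Step 2 of Section 4 is an $L^1$ version of one in [CL, Ma]. Ponge [Po] used Ricci-flat metrics to evaluate universal coefficients of GJMS Green functions.

## 2. Classical facts and plan of the proof

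**(F1) GJMS operators** [GJMS, GZ, FG]. The operator $P_g$ is natural, elliptic and formally self-adjoint, with leading part $\Delta_g^k$. Its coefficients are universal polynomials in $g^{-1}$ and the derivatives of $g$. It satisfies $P_{\Lambda^{4/s}g}f=\Lambda^{-q_*}P_g(\Lambda f)$. If $g$ is Ricci-flat, then $P_g=\Delta_g^k$ [FG, Proposition 7.9].

**(F2) Conformal normal coordinates** [LP, Section 5]. We have $\Lambda_\xi(\xi)=1$ and $d\Lambda_\xi(\xi)=0$. In normal coordinates, $dv_{g_\xi}=\theta\,dx$ with $\theta=1+O(r^5)$. At $\xi$, the Ricci and scalar curvatures of $g_\xi$ satisfy
$$\mathrm{Ric}=0,\qquad \mathrm{Sym}\,\nabla \mathrm{Ric}=0,\qquad \nabla S=0,\qquad \Delta S=\tfrac16|W|^2.\tag{2}$$

**(F3) Green functions.** The inverse of $P_g$ is a classical pseudodifferential operator of order $-2k>-n$; see [Ta, Chapter 7]. Hence its kernel is $(b+o(1))d^{-s}$ as the distance $d$ tends to $0$. With (H), we also have
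$$C^{-1}d^{-s}\le G\le Cd^{-s},\qquad |\nabla G|\le Cd^{-s-1}.\tag{3}$$
By covariance these statements hold uniformly for the metrics $g_\xi$. The bounds (3) are invariant under constant rescaling of the metric.

Let $\mathcal G=P_{g_\xi}^{-1}$, $r=d_{g_\xi}(\xi,\cdot)$ and $\varrho=\mu+r$, where $0<\mu\le1$. Then
$$\mathcal G(\varrho^{\gamma-n})\le C_\gamma\begin{cases}\varrho^{\gamma-s},&0<\gamma<s,\\ \mu^\gamma\varrho^{-s},&\gamma<0.\end{cases}\tag{4}$$
To see this at a point $x$, integrate separately over $\{d(x,y)\le\varrho(x)/2\}$, over $\{\varrho(y)\ge2\varrho(x)\}$, and over the rest. Use (3) and the fact that balls of radius $R$ have volume at most $CR^n$.

**(F4) Entire solutions** [WX]. For $1<q<q_*$, the equation $\Delta_0^kv=v^q$ has no positive solution on $\mathbb R^n$. For $q=q_*$, its positive solutions are the translates of
$$U_\mu=\mu^{-s/2}U(\cdot/\mu),\qquad U(x)=(1+|x|^2/c_{n,k})^{-s/2},$$
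where $c_{n,k}>0$ is a constant. For $k=1$ this is due to Gidas–Spruck and Caffarelli–Gidas–Spruck, and for $k=2$ to Lin.

A dot denotes $\mu\partial_\mu$. Put $Z=\dot U_\mu|_{\mu=1}$ and $\kappa=\int U^{q_*}$. An entire polyharmonic function tending to zero vanishes. So for $0\le j<k$, the function $\Delta_0^jU$ is a positive multiple of $|x|^{-s-2j}*U^{q_*}$. In particular,
$$U=\Gamma*U^{q_*},\qquad \lim_{r\to\infty}r^sU=b\kappa,\qquad \Delta_0^jU\asymp(1+r)^{-s-2j}\quad(0\le j<k).\tag{5}$$

**(F5) Nondegeneracy.** *If $\omega\in C^1(\mathbb R^n)$ satisfies*
$$\int U^{q_*}|\omega|<\infty,\qquad \omega=q_*\Gamma*(U^{q_*-1}\omega),\qquad \omega(0)=0,\qquad\nabla\omega(0)=0,$$
*then $\omega=0$.*

We recall the proof. Under stereographic projection, $\omega/U$ becomes a function $f\in L^1(\mathbb S^n)$ with $f=q_*\mathcal Kf$. Here the kernel of $\mathcal K$ is a multiple of $|z-z'|^{-s}$, and $\mathcal K1=1$. By the Funk–Hecke formula (see [FL]), $\mathcal K$ acts on spherical harmonics of degree $l$ by
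$$\prod_{j=0}^{l-1}\frac{2j+n-2k}{2j+n+2k}.$$
This equals $1/q_*$ only for $l=1$. So $f$ is the restriction of a linear function. It vanishes together with its tangential gradient at one point, so it is zero.

### The number $D$

Fix a small $\delta>0$ and a smooth cutoff $0\le\chi(r)\le1$, equal to $1$ for $r\le\delta$ and to $0$ for $r\ge2\delta$. In case (a), $\delta$ is chosen so that $g_\xi$ is flat on $\{r\le2\delta\}$. On $(M,g_\xi)$ define
$$B=\chi U_\mu,\qquad E=B^{q_*}-P_{g_\xi}B,\qquad Y=\mathcal G(q_*B^{q_*-1}\dot B)=\dot B+\mathcal G\dot E,$$
and
$$D(\xi,\mu)=\int_M EY\,dv_{g_\xi}.$$
Set $m=s$ in case (a) and $m=\min(s,4)$ otherwise. Put
$$\alpha=m-\tfrac14,\qquad\beta=\min(\alpha,\tfrac32).$$

**Proposition A.** *Let $u_i>0$ solve $P_gu_i=u_i^{q_i}$ with $p_0-1\le q_i\le q_*$, and suppose that $\max u_i=u_i(\xi_i)\to\infty$. Put $\mu_i=u_i(\xi_i)^{-(q_i-1)/(2k)}$. Then, along a subsequence,*
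$$D(\xi_i,\mu_i)\le C\mu_i^{\alpha+\beta}.$$

**Proposition B.** *Under the hypotheses of the theorem, let $\xi_i\to\xi$ and $\mu_i\to0$. Put $\ell=4$ if $s\ge4$ and $W(\xi)\ne0$, and $\ell=s$ otherwise. Then there is $c>0$ such that, for large $i$,*
$$D(\xi_i,\mu_i)\ge c\mu_i^{\ell}.$$

**Proof of the theorem.** Either $\ell=m$, or $\ell=5$ and $m=4$. In the first case $\alpha+\beta\ge m+\frac12$, and in the second $\alpha+\beta=\frac{21}4$. So $\alpha+\beta>\ell$, and the two propositions exclude an unbounded sequence of solutions. Thus $u\le C$, and elliptic estimates give $\|u\|_{C^{2k}}\le C$.

From $u=P_g^{-1}u^q$ we get $\max u\le C(\max u)^q$. Since $q\ge p_0-1>1$, this gives $\max u\ge c$. The gradient bound then gives $\int u^q\ge c$. Hence $u\ge(\inf G_g)\int u^q\ge c$, and the bound on $1/u$ follows. ∎

## 3. The error of the bubble

Consider a metric $g$ in normal coordinates, and write $P_g=\sum_{|J|\le2k}a_J(x)\partial^J$. Let $g_t$ be the metric with components $g_{ab}(tx)$. Define operators $P_j$ by the Taylor expansion at $t=0$:
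$$P_{g_t}=\sum_Jt^{2k-|J|}a_J(tx)\partial^J\sim\Delta_0^k+\sum_{j\ge1}t^jP_j.$$
The coefficient of $\partial^J$ in $P_j$ is the Taylor term of $a_J$ of degree $j-2k+|J|$.

**Lemma 1.** *Suppose that (2) holds at the origin. For smooth radial $f$,*
$$P_1f=P_2f=P_3f=0,\qquad\overline{P_5f}=0.$$
*Moreover, $\overline{P_4U}=-|W(0)|^2\Phi$, where $\Phi$ is a radial function depending only on $n$ and $k$, with $|\Phi|\le C(1+r)^{4-n}$.*

*Proof.* Give $\nabla^l\mathrm{Rm}(0)$ weight $l+2$. The Taylor coefficients of degree $j$ of $g$ are universal polynomials of weight $j$ in these tensors. By naturality, so is $(P_jf)(x)$. As $f$ is radial, this polynomial is invariant under the simultaneous action of $O(n)$ on the tensors and on $x$. By Weyl's theorem on invariants (see [Gi]), it is a combination of complete contractions of the tensors with copies of $x$, with coefficients depending on $r$.

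There is no contraction of weight $1$. In weight $2$ the contractions are $S$ and $\mathrm{Ric}(x,x)$. In weight $3$, by the Bianchi identity, they are $\nabla_xS$ and $(\nabla_x\mathrm{Ric})(x,x)$. All of these vanish by (2). The function $P_5f$ is odd in $x$, so its spherical mean vanishes.

For fixed $r$, the mean $\overline{P_4U}$ is a scalar invariant of weight $4$. It is therefore a universal combination of $|\mathrm{Rm}|^2$, $|\mathrm{Ric}|^2$, $S^2$ and $\Delta S$. By (2), it is a universal multiple of $|W|^2$. The bound on $\Phi$ follows from the homogeneity of the coefficients of $P_4$. For $n=3$ we take $\Phi=0$. ∎

Apply this to $g_\xi$. For $f=U_\mu$ or $f=\dot U_\mu$ we have $|\partial^Jf|\le C\mu^{s/2}\varrho^{-s-|J|}$. Taylor's theorem for the $a_J$ therefore gives
$$\Big|\Big(P_{g_\xi}-\Delta_0^k-\sum_{1\le j<l}P_j\Big)f\Big|\le C\mu^{s/2}\varrho^{l-n}.$$
On $\{r\le\delta\}$ we have $E=(\Delta_0^k-P_{g_\xi})U_\mu$. On $\{\delta\le r\le2\delta\}$, both $E$ and $\dot E$ are $O(\mu^{s/2})$, and for $r\ge2\delta$ they vanish. Taking $l=4$ and $l=6$, we obtain, uniformly in $\xi$,
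$$|E|+|\dot E|\le C\mu^{s/2}\varrho^{4-n},\tag{6}$$
$$\overline{\theta E}=|W(\xi)|^2\mu^{s/2+4-n}\Phi(x/\mu)\mathbf 1_{r\le\delta}+\mathcal R,\qquad|\mathcal R|\le C\mu^{s/2}\varrho^{6-n}.\tag{7}$$
In case (a), $E$ and $\dot E$ vanish on $\{r\le\delta\}$. Since $\varrho$ is bounded, in all cases
$$|E|+|\dot E|\le C\mu^{s/2}\varrho^{\gamma-n}\qquad(0<\gamma\le m).\tag{8}$$

## 4. Proof of Proposition A

We drop the index $i$ and pass to subsequences freely. All constants are independent of $i$.

### Step 1. Rescaling

In this section we work in the metric $h=\mu^{-2}g_\xi$. Thus $P=P_h$, integrals are taken with respect to $dv_h$, $r=d_h(\xi,\cdot)$, and $\rho=1+r$. Note that $\mu\rho\le C$. Let $K$ denote both $P^{-1}$ and its kernel. Then (3) holds for $K$, and so does (4), with $(\varrho,\mu)$ replaced by $(\rho,1)$. In normal coordinates, $h$ converges locally smoothly to the Euclidean metric, and $K(x,y)\to\Gamma(x-y)$.

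Put $\tau=q_*-q\ge0$, $a=\Lambda_\xi^{-\tau}$ and $v=u/(u(\xi)\Lambda_\xi)$. Then
$$Pv=av^q,\qquad0<v\le C,\qquad v(\xi)=1,\qquad dv(\xi)=0.$$
By elliptic estimates, $v$ converges in $C^{2k}_{loc}(\mathbb R^n)$ to a solution of $\Delta_0^kv_\infty=v_\infty^{\lim q}$. Fatou's lemma applied to $v=K(av^q)$ shows that $v_\infty>0$. By (F4),
$$\tau\to0,\qquad v\to U\ \text{ in }C^{2k}_{loc}(\mathbb R^n).$$

Multiply $B,\dot B,Y$ by $\mu^{s/2}$ and $E,\dot E$ by $\mu^{n-s/2}$, keeping their names. Now $B=\chi(\mu r)U$ and $\dot B=\chi(\mu r)Z$, and
$$E=B^{q_*}-PB,\qquad PY=q_*B^{q_*-1}\dot B,\qquad Y=\dot B+K\dot E,\qquad D=\int EY.$$
Since $0<\beta\le\alpha<m\le s$, (8) and (4) give
$$|E|\le C\mu^\alpha\rho^{\alpha-n},\qquad|Y-\dot B|\le C\mu^\beta\rho^{\beta-s}.\tag{9}$$
In particular, $|Y|\le C\rho^{-s}$, and $Y\to Z$ locally uniformly.

The function $w=v-B$ vanishes at $\xi$ together with its gradient. It satisfies
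$$Pw=Vw+N+T+E,\tag{10}$$
where
$$V=aqB^{q-1},\qquad N=a\,(v^q-B^q-qB^{q-1}w),\qquad T=aB^q-B^{q_*}.$$
**By convexity, $N\ge0$ on all of $M$.**

We have $B\le C\rho^{-s}$, $s(q_*-1)=4k\ge2k+2$, and $\tau\to0$. The mean value theorem in $\tau$ therefore gives, for large $i$,
$$V\le C\rho^{-2k-7/4},\qquad|V-q_*B^{q_*-1}|\le C\tau\rho^{-2k-7/4},\qquad|T|\le C\tau\rho^{-n-7/4}.\tag{11}$$
Write $PY-VY=(q_*B^{q_*-1}-V)\dot B-V(Y-\dot B)$. By (9), (11) and $\beta\le\frac32$,
$$|PY-VY|\le C(\tau+\mu^\beta)\rho^{-n-1/4}.\tag{12}$$

### Step 2. The remainder $N$ controls $w$

Define
$$\|f\|=\int\rho^{-s}|f|,\qquad[f]=\int\rho^{-n-1/4}|f|,\qquad\nu=\|N\|,\qquad\varepsilon=\nu+\tau+\mu^\alpha.$$
We do not assume that $\nu$ is small, or even bounded. We claim that, for each fixed $R$,
$$[w]+\sup_{r\le R}|w|\le C_R\,\varepsilon.\tag{13}$$

By (4), the symmetry of $K$, and (11),
$$[Kf]\le C\|f\|,\qquad\|\mathbf 1_{r>R}Vf\|\le CR^{-3/2}[f].\tag{14}$$
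Also, $Vw+N=a(v^q-B^q)$ is a uniformly bounded function times $w$. So (10) is a linear equation for $w$ with a bounded zeroth-order coefficient and right side $T+E$. The interior $W^{2k,p}$ estimates [ADN], with $p=2n$, and interpolation give
$$\|w\|_{C^{1,1/2}(r\le R)}\le C_R\big(\|w\|_{L^1(r\le2R)}+\|T+E\|_{L^\infty}\big)\le C_R\big([w]+\tau+\mu^\alpha\big).\tag{15}$$
It therefore suffices to prove $[w]\le C\varepsilon$.

If this fails, then $\varepsilon/[w]\to0$ along a subsequence. Put $\omega=w/[w]$. By (9) and (11), $\|N+T+E\|\le C\varepsilon$. So (10) and (14) give
$$[\omega-K(V\omega)]\to0.\tag{16}$$
By (15), a subsequence of $\omega$ converges in $C^1_{loc}(\mathbb R^n)$ to some $\omega_\infty$. This limit vanishes at $0$ together with its gradient, and $[\omega_\infty]\le1$ by Fatou's lemma.

By (14), the contribution of $\{r>R\}$ to $K(V\omega)$ is $O(R^{-3/2})$ in the norm $[\,\cdot\,]$. Letting first $i\to\infty$ and then $R\to\infty$ in (16), we get
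$$\omega_\infty=q_*\Gamma*(U^{q_*-1}\omega_\infty).$$
By (F5), $\omega_\infty=0$. The tail bound in (14) now gives $\|V\omega\|\to0$. Then (16) gives $[\omega]\to0$, which contradicts $[\omega]=1$. This proves (13).

### Step 3. Two signs

First, there are $R_0,c>0$ such that, for large $i$,
$$Y\ge c\rho^{-s}\quad\text{on }\{r\ge R_0\}.\tag{17}$$
Indeed, $F=PY$ satisfies $|F|\le C\rho^{-n-2}$, and
$$\int F\to\frac{d}{d\mu}\Big|_{\mu=1}\int_{\mathbb R^n}U_\mu^{q_*}=\frac s2\kappa>0.$$
For $r(x)\ge1$,
$$\Big|Y(x)-K(x,\xi)\int F\Big|\le\int|K(x,y)-K(x,\xi)|\,|F(y)|\,dv_h(y)\le Cr(x)^{-s-1}.$$
On $\{r(y)\le r(x)/2\}$ we used the gradient bound in (3) and $\int r|F|\le C$. On the complement we used $|F|\le Cr(x)^{-1}\rho^{-n-1}$, together with (3) and (4). Since $K(x,\xi)\ge C^{-1}r(x)^{-s}$, (17) follows.

Second, for large $i$,
$$\int YT\ge c\tau.\tag{18}$$
This is trivial when $\tau=0$. Along the indices with $\tau>0$, (11) and dominated convergence give
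$$\frac1\tau\int YT\to-\int_{\mathbb R^n}ZU^{q_*}\log U=\frac{s}{2(q_*+1)}\int_{\mathbb R^n}U^{q_*+1}>0.$$
For the equality, differentiate
$$\int U_\mu^{q_*+1}\log U_\mu=\int U^{q_*+1}\big(\log U-\tfrac s2\log\mu\big)$$
at $\mu=1$, and use $\int U^{q_*}Z=0$.

### Step 4. Testing the equation

Multiply (10) by $Y$ and integrate over $M$. By self-adjointness, (12) and (13),
$$D+\int YN+\int YT=\int(PY-VY)w\le C(\tau+\mu^\beta)\varepsilon\le o(1)(\nu+\tau)+C\mu^{\alpha+\beta}.\tag{19}$$

Let $\eta=\sup_{r\le R_0}|w|$. Then $\eta\to0$ by Step 1, and $\eta\le C\varepsilon$ by (13). Hence
$$\eta^2\le C\eta(\nu+\tau)+C\mu^\alpha\eta\le o(1)(\nu+\tau)+C\mu^{2\alpha}.$$
On $\{r\le R_0\}$, both $v$ and $B$ lie between positive constants, so $N\le C\eta^2$ there. Since $N\ge0$ everywhere, (17) gives
$$\int YN\ge c\nu-C\eta^2.$$
Insert this and (18) into (19), and use $\beta\le\alpha$. We obtain
$$D+(c-o(1))(\nu+\tau)\le C\mu^{\alpha+\beta}.$$
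This proves Proposition A. ∎

## 5. The sign of the Weyl term

**Lemma 2.** *Let $I(R)=\int_{|x|\le R}\Phi Z\,dx$. As $R\to\infty$, $I(R)$ tends to $+\infty$ if $s=4$, and to a positive number if $s\ge5$.*

*Proof.* Since $\Phi$ is universal, we may compute it from any one local metric that satisfies (2) and has $W(0)\ne0$.

**The model.** Take a Ricci-flat metric $\hat g$ with nonzero curvature at a point, for example the product of the four-dimensional Riemannian Schwarzschild metric with $\mathbb R^{n-4}$. In normal coordinates at that point, its volume density is $1+\vartheta+O(r^5)$, where [LP, Section 5]
$$\vartheta=-\frac1{180}\sum_{a,b}\big(R_{aijb}x^ix^j\big)^2.$$
The curvature is nonzero, so $\bar\vartheta=-\lambda r^4$ with $\lambda>0$.

Let $g=e^{2\sigma r^4}\hat g$ with $\sigma\in\mathbb R$. The 3-jet of the metric is unchanged, so $\mathrm{Ric}$ and $\nabla\mathrm{Ric}$ still vanish at $0$. Moreover,
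$$\Delta S(0)=2(n-1)\sigma\,\Delta_0^2r^4=16n(n-1)(n+2)\sigma.$$
Choose $\sigma$ so that (2) holds.

The conformal factor is radial, so rays from $0$ remain geodesics up to parametrization. The normal coordinates of $g$ are therefore
$$\psi(x)=\frac xr\int_0^re^{\sigma z^4}dz=\Big(1+\frac\sigma5r^4+O(r^8)\Big)x.$$

**A formula for $\Phi$.** Rescale $g$ and $\hat g$ as in Section 3, each in its own normal coordinates. Put $\psi_t(x)=\psi(tx)/t$, $\Lambda_t=e^{s\sigma t^4r^4/2}$, and
$$f_t=\Lambda_t\,(U\circ\psi_t)=U+t^4\zeta+O(t^8),\qquad\zeta=\sigma r^4\Big(\frac s2U+\frac r5U'\Big).$$
Conformal covariance says that
$$(P_{g_t}U-U^{q_*})\circ\psi_t=\Lambda_t^{-q_*}\big(\Delta_{\hat g_t}^kf_t-f_t^{q_*}\big).\tag{20}$$
On radial functions, $\Delta_{\hat g_t}-\Delta_0=-t^4(\partial_r\vartheta)\partial_r+O(t^5)$. Also,
$$\Delta_{\hat g_t}^k-\Delta_0^k=\sum_{j=0}^{k-1}\Delta_{\hat g_t}^j(\Delta_{\hat g_t}-\Delta_0)\Delta_0^{k-1-j}.$$
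Let $L=\Delta_0^k-q_*U^{q_*-1}$, so that $LZ=0$. The coefficient of $t^4$ in (20) gives
$$P_4U=L\zeta-\sum_{j=0}^{k-1}\Delta_0^j\big(\partial_r\vartheta\;\partial_r\Delta_0^{k-1-j}U\big).$$
Taking spherical means replaces $\vartheta$ by $-\lambda r^4$. For radial $f$,
$$-4r^3f'=\tfrac12\big(\Delta_0(r^4f)-r^4\Delta_0f\big)+2(n+2)r^2f.$$
When summed over $j$, the first part telescopes to
$$\tfrac12\big(\Delta_0^k(r^4U)-r^4U^{q_*}\big)=\tfrac12L(r^4U)+\tfrac{q_*-1}2r^4U^{q_*}.$$
Therefore
$$|W|^2\Phi=L\Big(\frac\lambda2r^4U-\zeta\Big)+\lambda\Big[\frac{q_*-1}2r^4U^{q_*}+2(n+2)\sum_{j=0}^{k-1}\Delta_0^j\big(r^2\Delta_0^{k-1-j}U\big)\Big].\tag{21}$$

**Pairing with $Z$.** Multiply (21) by $Z$ and integrate by parts over $\{r\le R\}$. The functions $U$ and $Z$ are $O(r^{-s})$, the function $\zeta$ is $O(r^{4-s})$, and each derivative gains a factor $r^{-1}$. So every boundary term is
$$O\big(R^{n-1}R^{4-2s-(2k-1)}\big)=O(R^{4-s}).$$
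Since $LZ=0$ and $\frac{q_*-1}{2(q_*+1)}=\frac kn$, we get
$$|W|^2I(R)=\lambda\frac d{d\mu}\Big|_{\mu=1}\int_{r\le R}H_\mu\,dx+O(R^{4-s}),$$
where
$$H_\mu=\frac kn\,r^4U_\mu^{q_*+1}+(n+2)\,r^2\sum_{j=0}^{k-1}\Delta_0^jU_\mu\;\Delta_0^{k-1-j}U_\mu.$$
By (5), $H_1$ is positive for $r>0$, and $H_1\asymp r^{4-s-n}$ at infinity. By scaling, $\int_{r\le R}H_\mu=\mu^4\int_{r\le R/\mu}H_1$. Hence
$$|W|^2I(R)=4\lambda\int_{r\le R}H_1\,dx+O(R^{4-s}).$$
The last integral tends to $+\infty$ if $s=4$, and to a positive number if $s\ge5$. ∎

## 6. Proof of Proposition B

We return to the unscaled metrics $g_{\xi_i}$ and write $\mu=\mu_i$. Since $\dot B$ is radial, (7) gives
$$\begin{aligned}D&=\int\overline{\theta E}\,\dot B\,dx+\int E\,\mathcal G\dot E\,dv\\&=|W(\xi_i)|^2\mu^4I(\delta/\mu)+\int\mathcal R\dot B\,dx+\int E\,\mathcal G\dot E\,dv.\end{aligned}\tag{22}$$

### The case $s\ge4$ and $W(\xi)\ne0$

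By (8) and (4) with $\gamma=2$, we have $|\mathcal G\dot E|\le C\mu^{s/2}\varrho^{2-s}$. By (6) and (7), the last two terms of (22) are then bounded in absolute value by
$$C\mu^s\int_{r\le2\delta}\varrho^{6-n-s}dx.$$
This is $O(\mu^4)$ if $s=4$, and $O(\mu^5)$ if $s\ge5$. Lemma 2 gives $D\ge c\mu^4$.

### The remaining cases

Now the mass $A_\xi$ is positive by hypothesis. In cases (a) and (b), put $e=\overline{\theta E}$. In case (c), where now $W(\xi)=0$, put $e=\mathcal R$. In that case the Weyl term in (22) is nonnegative for large $i$, by Lemma 2. So in all three cases
$$D\ge\int e\dot B\,dx+\int E\,\mathcal G\dot E\,dv.\tag{23}$$

Use normal coordinates at $\xi_i$ given by convergent frames. On $M\setminus\{\xi\}$, put $B_0=b\kappa\chi r^{-s}$ and $E_0=-P_{g_\xi}B_0$. By (5), pointwise for $x\ne0$,
$$\mu^{-s/2}\big(B,\ \dot B,\ E,\ \dot E,\ e\big)\to\big(B_0,\ \tfrac s2B_0,\ E_0,\ \tfrac s2E_0,\ \overline{\theta E_0}\big).$$
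For the last component in case (c), we used $W(\xi_i)\to0$ and the bound on $\Phi$.

After division by $\mu^s$, both integrals in (23) have integrable majorants:

- For the first, $\mu^{-s/2}|e|\varrho^{-s}\le Cr^{1-n}$. This follows from (6) in case (b) and from (7) in case (c). In case (a), $e$ vanishes for $r\le\delta$.
- The second is a double integral. In cases (b) and (c), its integrand is at most $C|x|^{3-n}|x-y|^{-s}|y|^{3-n}$, which is locally integrable because $s\le5$. In case (a), it is at most $C|x-y|^{-s}$.

Dominated convergence gives
$$\liminf\mu^{-s}D\ge\frac s2\,\mathfrak m,\qquad\mathfrak m:=\int\overline{\theta E_0}\,B_0\,dx+\int E_0\,\mathcal GE_0\,dv,\tag{24}$$
where $\mathfrak m$ is computed in the metric $g_\xi$.

It remains to identify $\mathfrak m$. Keep the centre fixed at $\xi$ and let $\mu\to0$. The radial functions
$$F_\mu=\mu^{-s/2}B^{q_*}=\chi^{q_*}\mu^{-n}U^{q_*}(\cdot/\mu)$$
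converge to $\kappa$ times the Dirac mass at $\xi$. By the definition of $E$,
$$\mathcal GF_\mu=\mu^{-s/2}(B+\mathcal GE).\tag{25}$$
The pointwise limit of (25) is $\kappa G_{g_\xi}(\xi,\cdot)=B_0+\mathcal GE_0$. Thus, near $\xi$,
$$\mathcal GE_0=\kappa\big(G_{g_\xi}(\xi,\cdot)-br^{-s}\big)=o(r^{-s}).$$
In each of the cases (a), (b), (c) we have $\theta=1+O(r^s)$. So (1) shows that $\overline{\theta\,\mathcal GE_0}\to\kappa A_\xi$ as $r\to0$. Since $F_\mu$ is radial and $\mathcal G$ is symmetric,
$$\kappa^2A_\xi=\lim_{\mu\to0}\int F_\mu\,\mathcal GE_0\,dv=\lim_{\mu\to0}\int E_0\,\mathcal GF_\mu\,dv=\mathfrak m.$$
The last equality follows from (25), the radial symmetry of $B$, and the same two majorants.

By (24), $\liminf\mu^{-s}D\ge\frac s2\kappa^2A_\xi>0$. This proves Proposition B and completes the proof of the theorem. ∎
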